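\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{euscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\mf}[1]{{\mathfrak #1}}
\newcommand{\bs}[1]{{\boldsymbol #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\ms}[1]{{\mathscr #1}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\newcommand{\av}[1]{\big\langle\!\big\langle #1 \big\rangle\!\big\rangle}
\newcommand{\Ps}{\ms P_{\rm stat}}
\newcommand{\Sac}{\ms S_{m,{\rm ac}}}

\title[Large deviations in the joint limit]{Donsker-Varadhan and
hydrodynamical large deviations in the unrestricted joint limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

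\begin{document}

\begin{abstract}
We prove a large deviations principle for the empirical process of the
density and current of the weakly asymmetric exclusion process on the
$d$-dimensional torus. It holds whenever the observation time and the
number of particles diverge, at arbitrary relative rates, for every
continuous external field, and also when the density vanishes. It was
known for iterated limits, orthogonally decomposable fields and
non-degenerate densities. On the ring, we show that the dynamical phase
transition of the current occurs exactly at the threshold predicted by
Bodineau and Derrida. At half filling we compute the rate function of
the current on both sides of the transition.
\end{abstract}

\keywords{Exclusion processes, Large deviations, Empirical process,
Dynamical phase transitions}
\subjclass[2010]{Primary 60K35, 60F10; Secondary 82C22, 82C70}

\maketitle

\section{Introduction}

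The macroscopic state of a driven lattice gas is described by a density
$\bs\rho$ and a current $\bs j$, which satisfy
$\partial_t\bs\rho+\nabla\cdot\bs j=0$. For the weakly asymmetric
exclusion process (WASEP) on a grid of mesh $1/N$, the typical current
as $N\to\infty$ is $\bs j=-\nabla\bs\rho+\sigma(\bs\rho)E$, where $E$ is
the external field and $\sigma$ the mobility. Any other behavior in a
time interval $[0,T]$ has a probability exponentially small in the
number of particles, with cost
\begin{equation}\label{act}
A_T(\bs\rho,\bs j)=\int_0^T\!dt\int\!dx\,
\frac{|\bs j+\nabla\bs\rho-\sigma(\bs\rho)E|^2}{4\,\sigma(\bs\rho)}\;,
\end{equation}
see \cite{kov,bdgjl07} and the review \cite{mft}.

The fluctuations of time averages involve the second large parameter
$T$. The cost of an atypical averaged current was computed in
\cite{bd0} assuming that the optimal path is constant in time. It was
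observed in \cite{bdgjl05} that this assumption can fail. Following a
proposal of Varadhan, Bertini, Gabrielli and Landim \cite{bgl} lifted
the problem to the stationary probabilities $P$ on paths. They proved a
large deviations principle for the empirical process with rate function
$\bs I(P)=E_P[A_1]$. Their result, \cite[Theorem~2.1]{bgl}, has three
restrictions.
\begin{itemize}
\item The limits $N\to\infty$ and $T\to\infty$ are taken one after the
other, in either order.
\item The lower bound requires $E$ to be orthogonally decomposable:
$E=-\nabla U+\tilde E$ with $\nabla\cdot\tilde E=0$ and
$\nabla U\cdot\tilde E=0$ pointwise.
\item The fraction of occupied sites has a limit in $(0,1)$.
\end{itemize}
The first restriction is also present in their work on finite
dimensional diffusions \cite{bgl2}, where a truly joint limit is
mentioned as a problem that seems to need new methods. Simultaneous
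limits for occupation measures of small noise diffusions are studied in
\cite{bz,bc}.

The aim of this paper is to remove all three restrictions. We prove the
principle along every sequence for which $T$ and the number $K$ of
particles diverge, for every continuous field, and uniformly in the
initial configuration. The speed is $KT$, and the ratio $K/N^d$ may
vanish at any rate. The current is also measured in a stronger topology
than in \cite{bgl}.

We use neither the Donsker-Varadhan theorem nor the hydrodynamical large
deviations principle. For the upper bound we condition on the rare event
and look at the process in a randomly placed window of fixed length, in
the spirit of the weak convergence method \cite{de}. For the lower bound
we make the process follow a periodic list of samples of $P$. Between
two samples the field is switched off for one unit of time. This has a
bounded cost and regularizes any configuration, so that no information
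on the quasi-potential is needed.

We then study the rate function of the current on the ring, with
constant field. Bodineau and Derrida \cite{bd} found the threshold at
which the constant density becomes linearly unstable against traveling
waves. Assuming that no discontinuous transition intervenes, they
predicted that the constant density is optimal up to that threshold and
that traveling waves are optimal beyond it. Optimality of the constant
density was known only far from the threshold; see
\cite{bdgjl06,bdgjl07} and the account in \cite[\S1.2]{dag}. We prove it
in the whole predicted region, which locates the transition exactly. At
half filling, where the predicted wave is at rest, we also solve the
variational problem beyond the threshold. At the other densities the
optimality of traveling waves remains open.

\section{Notation and Results}

\subsection*{Microscopic dynamics}
Let $\bb T^d$ be the unit torus and $\bb T^d_N$, $N\ge3$, its grid of
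mesh $1/N$. Write $\bb B_N$ for the set of ordered pairs of neighboring
sites, $e_1,\dots,e_d$ for the canonical basis, and $\mf e_k=e_k/N$. Let
$\Sigma_{N,K}$ be the set of $\eta\in\{0,1\}^{\bb T^d_N}$ with $K\ge1$
particles. For a vector field $F$ and $(x,y)\in\bb B_N$, let $F_N(x,y)$
be the line integral of $F$ on the segment from $x$ to $y$.

Fix $E\in C(\bb T^d;\bb R^d)$. The WASEP is the Markov process on
$\Sigma_{N,K}$ generated by
\begin{equation*}
L_Nf(\eta)=N^2\sum_{(x,y)\in\bb B_N}c_{x,y}(\eta)\,e^{E_N(x,y)/2}\,
[f(\eta^{x,y})-f(\eta)]\;,\qquad c_{x,y}(\eta)=\eta_x(1-\eta_y)\;,
\end{equation*}
where $\eta^{x,y}$ is $\eta$ with the values at $x$ and $y$ exchanged.
Its law starting from $\eta$ is $\bb P_\eta$, with expectation
$\bb E_\eta$.

A bounded function on $[0,\tau]\times\bb T^d$ is \emph{piecewise
continuous} if it is uniformly continuous on each slab
$(t_i,t_{i+1})\times\bb T^d$ of some finite partition of $[0,\tau]$. For
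a piecewise continuous vector field $F$, we denote by $\bb P^F_\eta$ the
law of the process with $E$ replaced by $F(t,\cdot)$. Thus
$\bb P^0_\eta$ is the law of the symmetric exclusion process.

\subsection*{Empirical density and current}
Let $\ms N^{x,y}_t$ be the number of jumps from $x$ to $y$ in $(0,t]$.
We normalize by the number of particles:
\begin{equation*}
\bs\pi_N(t)=\frac1K\sum_{x\in\bb T^d_N}\bs\eta_x(t)\,\delta_x\;,\qquad
\<\bs J_N(t),F\>=\frac1K\sum_{(x,y)\in\bb B_N}\ms N^{x,y}_t\,F_N(x,y)\;.
\end{equation*}
Fix $p>d/2$ and set $\psi_q(x)=e^{2\pi i q\cdot x}$, $q\in\bb Z^d$. Let
$\mc H^d_{-p}$ be the Sobolev space of vector valued distributions with
norm
\begin{equation*}
\|J\|_{-p}^2=\sum_{k=1}^d\sum_{q\in\bb Z^d}(1+4\pi^2|q|^2)^{-p}\,
|\<J,\psi_qe_k\>|^2\;.
\end{equation*}
It contains the finite vector measures. The scalar version of this norm
induces the weak topology on the set $\mc M_1$ of probabilities on
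$\bb T^d$. We give $\ms M=\mc M_1\times\mc H^d_{-p}$ the distance
$|(\pi,J)-(\pi',J')|=\|\pi-\pi'\|_{-p}+\|J-J'\|_{-p}$. The path
$\omega_N=(\bs\pi_N,\bs J_N)$ takes values in $\ms M$ and satisfies the
continuity equation
\begin{equation}\label{ce}
\<\bs\pi(t)-\bs\pi(s),f\>=\<\bs J(t)-\bs J(s),\nabla f\>\;,
\qquad f\in C^\infty(\bb T^d)\;.
\end{equation}

\subsection*{Empirical process}
Let $\ms S$ be the closed subset of the Skorohod space $D(\bb R;\ms M)$
formed by the paths $\omega=(\bs\pi,\bs J)$ satisfying \eqref{ce}. Time
translations act on it by
$(\vartheta_s\omega)(t)=(\bs\pi(t+s),\bs J(t+s)-\bs J(s))$. The
invariant probabilities form a set $\Ps$, which is closed under weak
convergence. Under such a probability a jump at a given time has
probability zero.

Let $\omega_N^T\in\ms S$ be a path that coincides with $\omega_N$ on
$[0,T)$ and is invariant under $\vartheta_T$. Its current has a jump at
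time $T$, which brings the density back to $\bs\pi_N(0)$. Any measurable
choice of this jump is allowed, for instance that of \cite{bgl}. The
\emph{empirical process} is
\begin{equation*}
\mf R_{T,N}=\frac1T\int_0^T\delta_{\vartheta_s\omega_N^T}\,ds\;\in\;\Ps\;.
\end{equation*}

\subsection*{Large deviations asymptotic}
Throughout the paper $(N,K,T)=(N_n,K_n,T_n)$ is an arbitrary sequence
such that
\begin{equation}\label{seq}
K\to\infty\;,\qquad T\to\infty\;,\qquad K/N^d\to m\in[0,1)\;.
\end{equation}
The index $n$ is usually omitted. With our normalization the mobility is
\begin{equation*}
\sigma(\rho)=\rho\,(1-m\rho)\;.
\end{equation*}
We set $|z|^2/0=+\infty$ if $z\ne0$, and $0/0=0$.

Let $\ms C_m$ be the set of continuous paths in $\ms S$ with
$\bs J(0)=0$ and $m\,\bs\pi(t)\le dx$ for all $t$. Let
$\Sac\subset\ms C_m$ consist of the paths such that
$\bs\pi(t)=\bs\rho(t)\,dx$ for almost all $t$, $\bs J(t)=\int_0^t\bs j$,
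and the functions $\bs j$, $\nabla\bs\rho$ and
$(|\bs j|^2+|\nabla\bs\rho|^2)/\sigma(\bs\rho)$ are locally integrable
on $\bb R\times\bb T^d$. Define $A_\tau$ by \eqref{act} on $\Sac$, and
as $+\infty$ elsewhere. Set
\begin{equation*}
\bs I_m(P)=E_P[A_1]\;,\qquad P\in\Ps\;.
\end{equation*}
For $m=0$, $A_\tau$ is the current version of the action of independent
diffusions \cite{dg}.

\begin{theorem}\label{main}
Let $E$ be continuous, let $p>d/2$, and assume \eqref{seq}. For every
closed $\ms F\subset\Ps$ and every open $\ms G\subset\Ps$,
\begin{gather*}
\limsup_{n\to\infty}\;\max_{\eta\in\Sigma_{N,K}}\frac1{KT}\log
\bb P_\eta[\mf R_{T,N}\in\ms F]\;\le\;-\inf_{\ms F}\bs I_m\;,\\
\liminf_{n\to\infty}\;\min_{\eta\in\Sigma_{N,K}}\frac1{KT}\log
\bb P_\eta[\mf R_{T,N}\in\ms G]\;\ge\;-\inf_{\ms G}\bs I_m\;.
\end{gather*}
The functional $\bs I_m$ is good and affine.
\end{theorem}

For $m>0$ the normalization of \cite{bgl} is recovered by multiplying
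the paths by $K/N^d$. This operation on $\Ps$ is jointly continuous in
the factor and the measure, so the contraction principle applies. Since
the sequence in \eqref{seq} is arbitrary, a diagonal argument gives both
iterated limits. Hence Theorem~\ref{main} contains
\cite[Theorem~2.1]{bgl}, where $E\in C^1$ and $p>1+d/2$.

The holes perform a WASEP with field $-E$, and the theorem applied to
them covers the case $K/N^d\to1$, $N^d-K\to\infty$. The divergence of
$K$ cannot be dispensed with. Indeed, if $K\le K_0$ then $\mf R_{T,N}$
stays in the closed set of those $P$ under which $\bs\pi(0)$ is carried
by at most $K_0$ points, and $\bs I_m=+\infty$ on this set.

\subsection*{Level two and level one large deviations}
Define
\begin{equation*}
\wp_{T,N}=\frac1T\int_0^T\delta_{\bs\pi_N(t)}\,dt\;,\qquad
\pi_{T,N}=\frac1T\int_0^T\bs\pi_N(t)\,dt\;,\qquad
J_{T,N}=\frac{\bs J_N(T)}T\;.
\end{equation*}

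\begin{corollary}\label{proj}
Under the hypotheses of Theorem~\ref{main}, $\wp_{T,N}$ and
$(\pi_{T,N},J_{T,N})$ satisfy large deviations principles with speed
$KT$, uniformly in the initial configuration. The rate functions are
good and convex, and are given by
\begin{gather*}
\ms I_m(\wp)=\inf\{\bs I_m(P):\ \bs\pi(0)\text{ has law }\wp
\text{ under }P\}\;,\\
I_m(\pi,J)=\inf\{\bs I_m(P):\ E_P[\bs\pi(0)]=\pi\,,\
E_P[\bs J(1)]=J\}\;.
\end{gather*}
\end{corollary}

\subsection*{The dynamical phase transition}
The rate function of $J_{T,N}$ is $I^{(2)}_m(J)=\inf_\pi I_m(\pi,J)$. By
\eqref{ce} it is finite only if $\nabla\cdot J=0$. When $d=1$ we may
therefore regard $J$ as a real number.

\begin{theorem}\label{thr}
Let $d=1$, let $E$ be constant and let $m\in[0,1)$. The identity
\begin{equation}\label{gauss}
I^{(2)}_m(J)=\frac{[J-(1-m)E]^2}{4(1-m)}
\end{equation}
holds if and only if
\begin{equation}\label{sub}
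m(1-m)\,E^2-\frac m{1-m}\,J^2\;\le\;4\pi^2\;.
\end{equation}
Under \eqref{sub}, the only optimal $P$ is the point mass at the
constant path $(\bs\rho,\bs j)=(1,J)$. If \eqref{sub} fails, a traveling
wave has a strictly smaller cost.
\end{theorem}

Let $\chi=m(1-m)$, and let $J'=mJ$ be the current in the usual
normalization. For $m>0$, \eqref{sub} reads
$\chi E^2-J'^2/\chi\le4\pi^2$. This is the stability condition of
\cite{bd}, and the last assertion of the theorem is the instability
found there. The new part is the sufficiency of \eqref{sub}. In
particular, the best constant in \cite[Theorem~2.5(i)]{bgl} is
$E_0=2\pi/\sqrt\chi$. The transition occurs for small currents, so the
requirement of a large current in item (ii) of that statement should be
reversed.

Let $U(J)$ be the infimum of
$\int(J+\rho_x-\sigma(\rho)E)^2/4\sigma(\rho)\,dx$ over the smooth
densities $\rho$ of mass one with $\sigma(\rho)>0$. It is the cost of
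the best time independent path. Let $\mathrm{co}(U)$ be its lower
semicontinuous convex envelope. For $|\alpha|<1$ set
\begin{equation}\label{pend}
\mc E(\alpha)=\min\Big\{\int_{\bb T}\Big(\theta_x^2+\frac{E^2}4
\sin^2\theta\Big)dx:\ \theta\in H^1(\bb T;\bb R)\,,\
\int_{\bb T}\cos\theta\,dx=\alpha\Big\}\;.
\end{equation}

\begin{theorem}\label{half}
Let $d=1$, let $E>0$ be constant and let $m=1/2$. Then
$I^{(2)}_{m}=\mathrm{co}(U)$. Its Legendre transform is
\begin{equation*}
\Lambda(\lambda)=
\begin{cases}
-\frac12\,\mc E(1+2\lambda/E)&\text{if }-E<\lambda<0\;,\\
\frac12\,\lambda(\lambda+E)&\text{otherwise}\;.
\end{cases}
\end{equation*}
\end{theorem}

Thus, at half filling, no path does better than a mixture of time
independent profiles, however strong the field.

\section{The rate function}\label{s:rate}

In this section we give a dual expression for the action and regularize
stationary probabilities.

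Let $\ms C_m^\tau$ be the analogue of $\ms C_m$ on the interval
$[0,\tau]$. For a path in $\ms C_m$ or $\ms C_m^\tau$, denote by
$\bs\sigma_t$ the measure $\sigma(\bs\rho(t))\,dx$ if $m>0$, and the
measure $\bs\pi(t)$ if $m=0$. Its mass is at most one. For a piecewise
continuous $F$ and $G\in C_c^\infty((0,\tau)\times\bb T^d;\bb R^d)$, set
\begin{equation}\label{Phi}
\Phi_G(\omega)=-\int_0^\tau\big\{\<\bs J(t),\partial_tG\>
+\<\bs\pi(t),\nabla\cdot G\>+\<\bs\sigma_t,G\cdot F+|G|^2\>\big\}\,dt
\end{equation}
and $\widehat A^F_\tau=\sup_G\Phi_G$. By the Riesz theorem,
$\widehat A^F_\tau(\omega)<\infty$ if and only if there is
$V\in L^2(\bs\sigma_t\,dt;\bb R^d)$ such that, in the sense of
distributions,
\begin{equation}\label{riesz}
\partial_t\bs J+\nabla\bs\pi=V\bs\sigma_t\;,\qquad\text{and then}\qquad
\widehat A^F_\tau(\omega)=\frac14\int_0^\tau\<\bs\sigma_t,|V-F|^2\>\,dt\;.
\end{equation}
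In particular $\widehat A^E_\tau=A_\tau$ on $\Sac$.

A path is \emph{$\gamma$-regular}, $\gamma>0$, if $\bs\rho$ and $\bs j$
are smooth and
\begin{equation*}
\bs\rho\ge\gamma\;,\qquad1-m\bs\rho\ge\gamma\;,\qquad
\bs\rho+|\nabla\bs\rho|\le1/\gamma\;.
\end{equation*}
We use the mollification of \cite[Lemma~4.11]{bgl}. Let $\phi_\epsilon$
be a smooth, compactly supported approximation of the identity in space
and time. For $\omega\in\ms C_m$ and $0<\epsilon<1$, let
$\omega_\epsilon$ be the path with densities
\begin{equation*}
\bs\rho_\epsilon=(1-\epsilon)\,\bs\pi*\phi_\epsilon+\epsilon\;,\qquad
\bs j_\epsilon=(1-\epsilon)\,(\partial_t\bs J)*\phi_\epsilon\;.
\end{equation*}
It is $\gamma$-regular, with $\gamma$ independent of $\omega$, and it
converges to $\omega$ locally uniformly as $\epsilon\to0$. The map
$\omega\mapsto\omega_\epsilon$ commutes with translations. Hence the
image $P_\epsilon$ of a stationary $P$ carried by $\ms C_m$ is
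stationary, and $P_\epsilon\to P$.

Given $P$, we write $\av{f}=E_P[\int_0^1dt\int f\,dx]$, and similarly if
$f$ is a measure. By stationarity, this average is not changed when $f$
is convolved with $\phi_\epsilon$.

\begin{lemma}\label{reg}
Let $P\in\Ps$ satisfy $P(\ms C_m)=1$ and $E_P[\widehat A^E_1]<\infty$.
Then $P(\Sac)=1$, so that $\bs I_m(P)=E_P[\widehat A^E_1]$. Moreover
\begin{equation}\label{energy}
\av{(|\bs j|^2+|\nabla\bs\rho|^2)/\sigma(\bs\rho)}\;\le\;
\av{|\bs j+\nabla\bs\rho|^2/\sigma(\bs\rho)}\;\le\;
8\,\bs I_m(P)+2\|E\|_\infty^2\;,
\end{equation}
and $\limsup_{\epsilon\to0}\bs I_m(P_\epsilon)\le\bs I_m(P)$.
\end{lemma}

\begin{proof}
By stationarity, almost surely the first identity in \eqref{riesz} holds
on the whole of $\bb R\times\bb T^d$, and
$a:=\av{|V|^2\bs\sigma}<\infty$. Put $\bs v=V\bs\sigma$ and
$\bs v_\epsilon=\bs j_\epsilon+\nabla\bs\rho_\epsilon
=(1-\epsilon)\,\bs v*\phi_\epsilon$. Concavity gives
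$\sigma(\bs\rho_\epsilon)\ge(1-\epsilon)\,\bs\sigma*\phi_\epsilon$. By
the Cauchy-Schwarz inequality,
$|\bs v_\epsilon|^2/\sigma(\bs\rho_\epsilon)\le
(|V|^2\bs\sigma)*\phi_\epsilon$.

Let $S$ be a function with $S''=1/\sigma$. The continuity equation gives
\begin{equation*}
\frac d{dt}\int S(\bs\rho_\epsilon)\,dx=\int
\frac{\bs j_\epsilon\cdot\nabla\bs\rho_\epsilon}{\sigma(\bs\rho_\epsilon)}
\,dx\;.
\end{equation*}
As $\int S(\bs\rho_\epsilon)\,dx$ is bounded and stationary, the right
hand side has zero average. Therefore
\begin{equation}\label{en2}
\av{(|\bs j_\epsilon|^2+|\nabla\bs\rho_\epsilon|^2)/
\sigma(\bs\rho_\epsilon)}
=\av{|\bs v_\epsilon|^2/\sigma(\bs\rho_\epsilon)}\le a\;.
\end{equation}

Let $\epsilon\to0$ along a sequence. Since $\sigma(\rho)\le\rho$,
\eqref{en2} and Fatou's lemma show that
$g(t)=\liminf_\epsilon\|\sqrt{\bs\rho_\epsilon(t)}\|^2_{H^1}$ is almost
surely locally integrable. When $g(t)<\infty$, Rellich's theorem and the
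weak convergence $\bs\rho_\epsilon(t)\,dx\to\bs\pi(t)$ give
$\bs\pi(t)=\bs\rho(t)\,dx$ with $\|\sqrt{\bs\rho(t)}\|^2_{H^1}\le g(t)$.
Hence $\nabla\bs\rho$ is locally integrable, and so is
$\bs j:=\partial_t\bs J=V\sigma(\bs\rho)-\nabla\bs\rho$. It follows that
$(\bs\rho_\epsilon,\nabla\bs\rho_\epsilon,\bs j_\epsilon)$ converges to
$(\bs\rho,\nabla\bs\rho,\bs j)$ almost everywhere and in $L^1_{\rm loc}$.
Fatou's lemma in \eqref{en2} yields the first inequality in
\eqref{energy}, whose right hand side is $a$. Thus $P(\Sac)=1$. The
second inequality follows from $|V|^2\le2|V-E|^2+2|E|^2$.

Finally,
\begin{equation*}
4\,\bs I_m(P_\epsilon)=\av{|\bs v_\epsilon|^2/\sigma(\bs\rho_\epsilon)}
-2\av{\bs v_\epsilon\cdot E}+\av{\sigma(\bs\rho_\epsilon)|E|^2}\;.
\end{equation*}
The first term is at most $a$. The second converges to
$-2\av{\bs v\cdot E}$, because $\av{|\bs v|}<\infty$ and $E$ is
uniformly continuous. The third converges to
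$\av{\sigma(\bs\rho)|E|^2}$, because $\sigma$ is Lipschitz on the range
of the densities and $\int\sigma(\bs\rho_\epsilon)\,dx\le1$.
\end{proof}

\section{Limits of conditioned processes}\label{s:up}

We show here that conditioning on an event of probability $e^{-cKT}$
produces, in the limit, stationary measures of average cost at most $c$.
We start with a fixed time window. The microscopic estimates that we
need are proved in the appendix.

For a piecewise continuous real function $g$ on $[0,\tau]\times\bb T^d$,
define
\begin{gather*}
X^k_N(g)=\frac1{2K}\int_0^\tau\sum_xg(t,x)\,
[\bs\eta_x(t)-\bs\eta_{x+\mf e_k}(t)]^2\,dt\;,\\
Y_\epsilon(g,\bs\pi)=\int_0^\tau\!\!\int g\,\sigma(\bs\pi^\epsilon)\,
dx\,dt\;,\qquad
\bs\pi^\epsilon(t,x)=\frac{\bs\pi(t,x+[-\epsilon,\epsilon]^d)}
{(2\epsilon)^d}\;.
\end{gather*}
Note that $|X^k_N(g)|\le\tau\|g\|_\infty$. The map $Y_\epsilon(g,\cdot)$
is bounded and continuous on $D([0,\tau];\mc M_1)$, since a given
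measure does not charge the boundary of almost every translate of the
cube. On $\ms C_m^\tau$ it converges boundedly to
$\int_0^\tau\<\bs\sigma_t,g\>\,dt$ as $\epsilon\to0$.

\begin{proposition}\label{win}
Fix $\tau>0$ and a piecewise continuous field $F$. Let $\bb Q_n$ be
probabilities on $D([0,\tau];\Sigma_{N,K})$ such that, for all bounded
measurable $\Psi$,
\begin{equation}\label{ent}
E_{\bb Q_n}[\Psi]\;\le\;c_nK+\log\max_\eta\bb E^F_\eta[e^\Psi]\;,
\end{equation}
where $c_n\to c<\infty$. Then the laws of $\omega_N$ under $\bb Q_n$ are
tight in $D([0,\tau];\ms M)$. Every limit point $Q$ is carried by
$\ms C_m^\tau$ and satisfies $E_Q[\widehat A^F_\tau]\le c$.
\end{proposition}

\begin{proof}
Take $\Psi=aK\bs 1_B$ in \eqref{ent}. If
$\max_\eta\bb P^F_\eta[B]\le e^{-aK}$, we get
$\bb Q_n[B]\le(c_n+K^{-1}\log2)/a$. By Lemma~\ref{tight}(ii), the
processes $\<\bs J_N,H\>$, with $H$ smooth, are therefore asymptotically
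equicontinuous in $\bb Q_n$-probability. By \eqref{ce}, so are the
processes $\<\bs\pi_N,f\>$, with $f$ smooth.

Fix $p'\in(d/2,p)$. Lemma~\ref{tight}(i) and \eqref{ent}, applied to
truncations, show that $E_{\bb Q_n}[\sup_t\|\bs J_N(t)\|_{-p'}]$ is
bounded in $n$. The balls of $\mc H^d_{-p'}$ are compact in
$\mc H^d_{-p}$. On them, and on $\mc M_1$, the series defining
$\|\cdot\|_{-p}$ converges uniformly. This proves tightness, and that
$Q$ is carried by continuous paths. For continuous $f\ge0$ the exclusion
rule gives $\<\bs\pi_N(t),f\>\le K^{-1}\sum_xf(x)$. Hence
$Q(\ms C^\tau_m)=1$.

Let $G$ be a test field as in \eqref{Phi}. Let $M^G$ be the value at
time $\tau$ of the martingale \eqref{mart} with $\phi=G_N$. Expanding
the exponentials to second order and using \eqref{grad}, we obtain,
uniformly over the trajectories,
\begin{equation*}
\frac{\log M^G}K=-\int_0^\tau\!\big\{\<\bs J_N,\partial_tG\>
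+\<\bs\pi_N,\nabla\cdot G\>\big\}dt
-\sum_{k=1}^dX^k_N(G_kF_k+G_k^2)+o(1)\;.
\end{equation*}
Let $\Phi_{G,\epsilon}$ be defined as $\Phi_G$, with the integral of
$\<\bs\sigma_t,G\cdot F+|G|^2\>$ replaced by
$Y_\epsilon(G\cdot F+|G|^2,\bs\pi)$. Choose a sequence $G^1=0,G^2,\dots$
of test fields that is dense for the $C^\infty$ topology. For
$\ell\ge1$ and $L>0$, the function
\begin{equation*}
\Psi_\epsilon=\min\big\{L,\,\max_{i\le\ell}\Phi_{G^i,\epsilon}\big\}
\end{equation*}
is continuous on $D([0,\tau];\ms M)$, with values in $[0,L]$.

Fix $\delta>0$. By Lemma~\ref{repl}, if $\epsilon$ is small and $n$ is
large, there is an event $B$ with
$\max_\eta\bb P^F_\eta[B]\le e^{-LK}$ such that
\begin{equation*}
e^{K\Psi_\epsilon(\omega_N)}\le e^{LK}\bs 1_B
+e^{\delta K}\sum_{i\le\ell}M^{G^i}\;.
\end{equation*}
Thus \eqref{ent} gives
$E_{\bb Q_n}[\Psi_\epsilon]\le c_n+\delta+K^{-1}\log(\ell+1)$. Since
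$K\to\infty$, we get $E_Q[\Psi_\epsilon]\le c+\delta$. Let
$\epsilon\to0$ and then $\delta\to0$. Finally let $L,\ell\to\infty$ and
use monotone convergence.
\end{proof}

\begin{proposition}\label{cond}
Let $\eta^n\in\Sigma_{N,K}$, and let $B_n$ be events such that
$\bb P_{\eta^n}[B_n]\ge e^{-c_nKT}$, where $c_n\to c<\infty$. The laws
of $\mf R_{T,N}$ under $\bb Q_n=\bb P_{\eta^n}[\,\cdot\,|B_n]$ are
tight. Every limit point $\Gamma$ satisfies
$\int\bs I_m\,d\Gamma\le c$.
\end{proposition}

\begin{proof}
Fix $\tau>0$ and put $\ell=\lfloor T/\tau\rfloor-1$. Let $\bb Q^\tau_n$
be the law of $(\bs\eta(s+t))_{0\le t\le\tau}$, where $\bs\eta$ has law
$\bb Q_n$ and $s$ is independent and uniform on $[0,\ell\tau]$. Let
$\Psi$ be a bounded functional of a path on $[0,\tau]$, and let
$r\in[0,\tau]$. By Jensen's inequality, the bound
$\bb Q_n\le e^{c_nKT}\bb P_{\eta^n}$ and the Markov property,
\begin{equation*}
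E_{\bb Q_n}\Big[\sum_{i=0}^{\ell-1}
\Psi\big(\bs\eta(r+i\tau+\cdot)\big)\Big]
\le c_nKT+\ell\,\log\max_\eta\bb E_\eta[e^\Psi]\;.
\end{equation*}
Average over $r$ and divide by $\ell$. We find that $\bb Q_n^\tau$
satisfies \eqref{ent} with $F=E$ and constants $c_nT/\ell\to c\tau$.

Let $\bar P_n=E_{\bb Q_n}[\mf R_{T,N}]\in\Ps$. Its marginal on
$[0,\tau]$ is within $2\tau/T$, in total variation, of the law of
$\omega_N$ under $\bb Q^\tau_n$. By Proposition~\ref{win}, these
marginals are tight, with limit points carried by $\ms C_m^\tau$. Since
$\tau$ is arbitrary and $\bar P_n$ is stationary, $(\bar P_n)$ is tight.
Every limit point $\bar P$ is carried by $\ms C_m$ and, taking $\tau=1$,
satisfies $E_{\bar P}[\widehat A^E_1]\le c$. By Lemma~\ref{reg},
$\bs I_m(\bar P)\le c$.

A sequence of random probabilities on a Polish space has tight laws if
its means are tight \cite[Proposition~2.2]{sz}. This gives the first
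claim. If the laws converge to $\Gamma$ along a subsequence, then
$\bar P_n\to\bar P=\int P\,\Gamma(dP)$ along it. Hence
$\int\bs I_m\,d\Gamma=E_{\bar P}[A_1]\le c$.
\end{proof}

\section{The lower bound}\label{s:low}

The aim of this section is the following statement.

\begin{proposition}\label{low}
Let $\ms G\subset\Ps$ be open and let $P\in\ms G$. Then
\begin{equation*}
\liminf_{n\to\infty}\;\min_\eta\frac1{KT}\log
\bb P_\eta[\mf R_{T,N}\in\ms G]\ge-\bs I_m(P)\;.
\end{equation*}
\end{proposition}

Its proof rests on two lemmata. The second one replaces
\cite[Lemma~4.12]{bgl}, which is where orthogonal decomposability is
used. It borrows from there and from \cite{bdgjl07} the idea of first
relaxing and then interpolating.

\begin{lemma}\label{uniq}
Two paths in $\ms C_m^\tau$ with the same initial density and
$\widehat A^F_\tau=0$ coincide.
\end{lemma}

\begin{proof}
By \eqref{riesz}, both satisfy
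$\partial_t\bs J=-\nabla\bs\pi+F\bs\sigma_t$. By \eqref{ce} and
Duhamel's formula,
\begin{equation*}
\bs\pi(t)=e^{t\Delta}\bs\pi(0)-\int_0^t\nabla\cdot e^{(t-s)\Delta}
(F\bs\sigma_s)\,ds\;.
\end{equation*}
The gradient of the heat kernel at time $t$ has $L^1$ norm at most
$Ct^{-1/2}$, and $|\sigma'|\le1$ on the range of the densities. Hence
the total variation distance $\delta(t)$ between the two densities is
bounded and satisfies
$\delta(t)\le C\|F\|_\infty\int_0^t(t-s)^{-1/2}\delta(s)\,ds$. Iterating
this inequality gives $\delta=0$. The currents then coincide too.
\end{proof}

\begin{lemma}\label{shadow}
For each $\gamma>0$ there is a constant $C_\gamma$, depending only on
$\gamma$, $m$, $d$ and $\|E\|_\infty$, with the following property. For
every $\gamma$-regular path $\omega^*$, all $\tau,\delta>0$ and all
large $n$,
\begin{equation*}
\min_\eta\bb P_\eta\Big[\sup_{0\le t\le\tau}
\big|\vartheta_2\omega_N(t)-\omega^*(t)\big|<\delta\Big]
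\ge\exp\big\{-K\,[A_\tau(\omega^*)+C_\gamma]\big\}\;.
\end{equation*}
\end{lemma}

\begin{proof}
Call $B$ the event in the statement and let $\eta^n$ attain the minimum.
We bound $\liminf K^{-1}\log\bb P_{\eta^n}[B]$ from below. Passing to a
subsequence, we may assume that the empirical density of $\eta^n$
converges to some $\pi_0$. Then $m\pi_0\le dx$.

We define a path $\bar\omega\in\ms C_m^{\tau+2}$ in three pieces. On
$[0,1]$ let $\bs\pi(t)=e^{t\Delta}\pi_0$ and $\bs j=-\nabla\bs\pi$. The
density $\rho^1$ of $\bs\pi(1)$ is smooth, and its $C^1$ norm is bounded
independently of $\pi_0$. If $\kappa>0$ is the minimum of the heat
kernel at time one, then $\rho^1\ge\kappa$ and
$1-m\rho^1=e^\Delta(dx-m\pi_0)\ge\kappa(1-m)$. On $[1,2]$ let
\begin{equation*}
\bs\rho(t)=(2-t)\,\rho^1+(t-1)\,\bs\rho^*(0)\;,\qquad
\bs j=\nabla\Delta^{-1}\big(\rho^1-\bs\rho^*(0)\big)\;.
\end{equation*}
On $[2,\tau+2]$ let $(\bs\rho,\bs j)(t)=(\bs\rho^*,\bs j^*)(t-2)$.

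Set $F=0$ on $[0,1]$ and $F=(\bs j+\nabla\bs\rho)/\sigma(\bs\rho)$ on
$(1,\tau+2]$. This field is piecewise continuous and
$\widehat A^F_{\tau+2}(\bar\omega)=0$. Moreover, along $\bar\omega$,
\begin{equation}\label{cost}
\frac14\int_0^{\tau+2}\<\bs\sigma_t,|F-E|^2\>\,dt
\le A_\tau(\omega^*)+C_\gamma-1
\end{equation}
for a suitable $C_\gamma$. Indeed, the interval $[0,1]$ contributes at
most $\|E\|_\infty^2/4$. On $[1,2]$, the quantities
$1/\sigma(\bs\rho)$, $|\nabla\bs\rho|$ and $\|\bs j\|_{L^2}$ are bounded
in terms of $\gamma$, $m$ and $d$.

The measures $\bb P^F_{\eta^n}$ satisfy \eqref{ent} with $c_n=0$. By
Proposition~\ref{win} and Lemma~\ref{uniq}, $\omega_N\to\bar\omega$ in
$\bb P^F_{\eta^n}$-probability. The convergence is uniform in time
because $\bar\omega$ is continuous. Thus $\bb P^F_{\eta^n}[B]\to1$.

Put $\phi=(F_N-E_N)/2$. By \eqref{mart}, the relative entropy of
$\bb P^F_{\eta^n}$ with respect to $\bb P_{\eta^n}$ on $[0,\tau+2]$ is
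\begin{align*}
H_n&=\bb E^F_{\eta^n}\Big[N^2\int_0^{\tau+2}\sum_{(x,y)}c_{x,y}\,
e^{E_N/2}\,(\phi e^\phi-e^\phi+1)\,dt\Big]\\
&=\frac K4\sum_{k=1}^d\bb E^F_{\eta^n}
\big[X^k_N\big((F_k-E_k)^2\big)\big]+o(K)\;.
\end{align*}
By Lemma~\ref{repl} and the convergence of $\omega_N$, the ratio $H_n/K$
converges to the left hand side of \eqref{cost}. We conclude by the
entropy inequality
$\log\bb P_{\eta^n}[B]\ge-(H_n+\log2)/\bb P^F_{\eta^n}[B]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{low}]
We may assume that $\bs I_m(P)<\infty$. By Lemma~\ref{reg}, we may also
assume that $P$ is carried by $\gamma$-regular paths for some
$\gamma>0$.

The topology of $\ms S$ is induced by a metric $\mathsf d\le1$ such that
\begin{equation*}
\mathsf d(\omega,\omega')\le2e^{-L}+\sup_{|t|\le L}
|\omega(t)-\omega'(t)|\qquad\text{for all }L>0\;.
\end{equation*}
One may take the average of the Skorohod distances on the intervals
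$[s,t]$, $s<0<t$, truncated at one, against $e^{s-t}ds\,dt$; see
\cite{wh}. The associated Kantorovich distance $\mathsf D$ metrizes the
weak convergence of probabilities on $\ms S$.

Let $\delta>0$ be so small that $\ms G$ contains the ball of $\Ps$ with
center $P$ and radius $6\delta$. Choose $L$ with $2e^{-L}\le\delta$, and
then an integer $\tau>2L$ with $2L+2\le\delta\tau$ and
$C_\gamma\le\delta\tau$. The random measure
$\tau^{-1}\int_0^\tau\delta_{\vartheta_s\omega}\,ds$ has mean $P$ when
$\omega$ has law $P$. Apply the law of large numbers to independent
samples of $P$. We obtain $\gamma$-regular paths
$\omega^0,\dots,\omega^{\ell-1}$ such that
\begin{equation*}
\nu:=\frac1{\ell\tau}\sum_{a}\int_0^\tau\delta_{\vartheta_s\omega^a}\,ds
\quad\text{satisfies}\quad\mathsf D(\nu,P)<\delta\;,\qquad
\frac1{\ell\tau}\sum_aA_\tau(\omega^a)\le\bs I_m(P)+\delta\;.
\end{equation*}
None of these choices depends on $n$.

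Let $M=\lfloor T/(\ell(\tau+2))\rfloor$. For $0\le i<M\ell$, put
$t_i=i(\tau+2)+2$ and let $a(i)$ be the residue of $i$ modulo $\ell$.
Let $B$ be the event that
\begin{equation*}
\sup_{0\le t\le\tau}\big|\vartheta_{t_i}\omega_N(t)-\omega^{a(i)}(t)
\big|<\delta\qquad\text{for all }0\le i<M\ell\;.
\end{equation*}
Lemma~\ref{shadow} is needed for $\ell$ fixed paths only, and it is
uniform in the initial configuration. By the Markov property, for large
$n$ and every $\eta$,
\begin{equation*}
\bb P_\eta[B]\ge\exp\Big\{-KM\sum_a[A_\tau(\omega^a)+C_\gamma]\Big\}
\ge\exp\big\{-KT\,[\bs I_m(P)+2\delta]\big\}\;.
\end{equation*}

On $B$, for $s\in[L,\tau-L)$, we have
$\mathsf d(\vartheta_{t_i+s}\omega_N^T,\vartheta_s\omega^{a(i)})
\le3\delta$. Since $M/T\le1/(\ell\tau)$, this matches a part of
$\mf R_{T,N}$ with a part of $\nu$. The common mass of these parts is
\begin{equation*}
\frac{M\ell(\tau-2L)}T\ge1-\delta-\frac{\ell(\tau+2)}T\;.
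\end{equation*}
Therefore $\mathsf D(\mf R_{T,N},P)<5\delta+\ell(\tau+2)/T$ on $B$. For
large $n$ this implies $\mf R_{T,N}\in\ms G$. It remains to let
$\delta\to0$.
\end{proof}

\section{Large deviations and projections}

\begin{proof}[Proof of Theorem~\ref{main}]
The lower bound is Proposition~\ref{low}. For the upper bound, let $-c$
be the upper limit in the statement; we may assume that $c<\infty$. Take
a subsequence that realizes it, and configurations $\eta^n$ that attain
the maximum. Apply Proposition~\ref{cond} with
$B_n=\{\mf R_{T,N}\in\ms F\}$. As $\ms F$ is closed, any limit point
$\Gamma$ is carried by $\ms F$. Hence $\inf_{\ms F}\bs I_m\le c$.

The functional $\bs I_m$ is affine by definition. To see that it is
good, let $\bs I_m(P_k)\le c$ for all $k$. By Proposition~\ref{low},
there are indices $n_k\uparrow\infty$ at which the event
$\{\mathsf D(\mf R_{T,N},P_k)<1/k\}$ has probability at least
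$e^{-(c+1/k)KT}$. Apply Proposition~\ref{cond} to these events. Along a
subsequence the conditional laws of $\mf R_{T,N}$ converge to some
$\Gamma$, and therefore so does $\delta_{P_k}$. A limit of point masses
is a point mass, so $\Gamma=\delta_P$ and $P_k\to P$ along this
subsequence. Finally $\bs I_m(P)=\int\bs I_m\,d\Gamma\le c$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{proj}]
It is enough to consider an arbitrary sequence of initial
configurations. The law of $\bs\pi(0)$ depends continuously on
$P\in\Ps$, and it equals $\wp_{T,N}$ when $P=\mf R_{T,N}$. The first
claim follows from the contraction principle.

For the second, let $\chi_L$ be the radial projection of $\mc H^d_{-p}$
onto the ball of radius $L$. The map
$f_L(P)=(E_P[\bs\pi(0)],E_P[\chi_L(\bs J(1))])$ is continuous from $\Ps$
to $\ms M$. By \eqref{energy},
\begin{equation*}
E_P\big[\|\bs J(1)\|^2_{-p}\big]\le C\av{|\bs j|^2/\sigma(\bs\rho)}
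\le C'\,[1+\bs I_m(P)]\;.
\end{equation*}
Thus $f_L(P)\to(E_P[\bs\pi(0)],E_P[\bs J(1)])$ as $L\to\infty$,
uniformly on the level sets of $\bs I_m$. By
\cite[Theorem~4.2.23]{dz}, it suffices to prove that for every
$\delta>0$
\begin{equation}\label{ega}
\lim_{L\to\infty}\limsup_{n\to\infty}\max_\eta\frac1{KT}\log
\bb P_\eta\big[\,|f_L(\mf R_{T,N})-(\pi_{T,N},J_{T,N})|>\delta\,\big]
=-\infty\;.
\end{equation}

The first components coincide. For the second ones, put
$Z_i=\sup_{0\le t\le2}\|\bs J_N(i+t)-\bs J_N(i)\|_{-p}$. The integral
$\int_0^{T-1}[\bs J_N(s+1)-\bs J_N(s)]\,ds$ differs from $\bs J_N(T)$ by
at most $Z_0+2Z_{\lfloor T\rfloor-1}$. Consequently
\begin{equation*}
T\,|f_L(\mf R_{T,N})-(\pi_{T,N},J_{T,N})|\le3L+3\Xi\;,\qquad
\Xi=\sum_{i<\lfloor T\rfloor}(2Z_i-L)^+\;.
\end{equation*}
Fix $\lambda>0$. By Lemma~\ref{tight}(i),
$\max_\eta\bb E_\eta[e^{2\lambda K(2Z_0-L)^+}]\le2$ for all $n$, once
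$L$ is large. Separate even and odd indices by the Cauchy-Schwarz
inequality and use the Markov property. This gives
$\bb E_\eta[e^{\lambda K\Xi}]\le2^T$. As $\lambda$ is arbitrary,
\eqref{ega} follows. Both rate functions are convex because $\bs I_m$
and the constraints are affine.
\end{proof}

\section{The dynamical phase transition}

In this section $d=1$, $E$ is constant, and
$\bar\sigma=\sigma(1)=1-m$. Let $\bs I_m(P)<\infty$ and $J=\av{\bs j}$.
Expanding the square in \eqref{act} and using \eqref{energy}, we obtain,
for every $a\in\bb R$,
\begin{equation}\label{basic}
4\,\bs I_m(P)\ge2(a-E)J+(E^2-a^2)\av{\sigma(\bs\rho)}
+\av{\bs\rho_x^2/\sigma(\bs\rho)}
+\av{(\bs j-a\sigma(\bs\rho))^2/\sigma(\bs\rho)}\;.
\end{equation}
Equality holds if $P$ is carried by $\gamma$-regular paths, by the
identity in \eqref{en2} applied to such paths.

\subsection{The threshold}
The proof of Theorem~\ref{thr} relies on a nonlinear Wirtinger
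inequality with the sharp constant.

\begin{lemma}\label{wirt}
Let $\rho$ be absolutely continuous and not constant on $\bb T$, with
$\rho\ge0$, $m\rho\le1$ and $\int\rho\,dx=1$. Then
\begin{equation*}
\bar\sigma\int\frac{\rho_x^2}{\sigma(\rho)}\,dx>
4\pi^2\int(\rho-1)^2\,dx\;.
\end{equation*}
\end{lemma}

\begin{proof}
We may assume that the left hand side is finite. The affine function
$u(z)=(\bar\sigma z+1-mz)/(2\bar\sigma)$ is positive on the range of
$\rho$, and $u(1)=1$. The inequality between the arithmetic and
geometric means gives $\sigma(z)\le\bar\sigma u(z)^2$, strictly if
$z\ne1$. It is therefore enough to prove that
\begin{equation}\label{w1}
\int\frac{\rho_x^2}{u(\rho)^2}\,dx\ge4\pi^2\int(\rho-1)^2\,dx\;.
\end{equation}

Let $[z_0-r,z_0+r]$ be the range of $\rho$, and put
$w(z)=r^2-(z-z_0)^2$. Then $w(\rho)\ge0$ and
$\int w(\rho)\,dx=w(1)-\int(\rho-1)^2dx$. So \eqref{w1} states that the
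left hand side of \eqref{w2} below is at least $4\pi^2w(1)$. Since
$\rho$ crosses its range at least twice,
\begin{equation}\label{w2}
\int\Big[\frac{\rho_x^2}{u(\rho)^2}+4\pi^2w(\rho)\Big]dx
\ge4\pi\int|\rho_x|\frac{\sqrt{w(\rho)}}{u(\rho)}\,dx
\ge8\pi r^2\int_{-1}^1\frac{\sqrt{1-y^2}}{u(z_0+ry)}\,dy\;.
\end{equation}
The function $y\mapsto u(z_0+ry)$ is affine and positive on $[-1,1]$.
Hence it can be written as $\kappa(1-2gy+g^2)$ with $\kappa>0$ and
$|g|<1$. For such $g$,
\begin{equation*}
\int_{-1}^1\frac{\sqrt{1-y^2}}{1-2gy+g^2}\,dy=\frac\pi2\;,
\end{equation*}
by the generating function of the Chebyshev polynomials of the second
kind. The right hand side of \eqref{w2} is thus $4\pi^2r^2/\kappa$.
Write $1=z_0+rt$. From $u(1)=1$ we get
$1/\kappa=1-2gt+g^2\ge1-t^2$. As $w(1)=r^2(1-t^2)$, the proof is
complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thr}]
Let $P$ have finite cost and mean current $J$. By \eqref{energy} and
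Lemma~\ref{wirt}, $\av{(\bs\rho-1)^2}$ is finite, and
$\av{\sigma(\bs\rho)}=\bar\sigma-m\av{(\bs\rho-1)^2}$. With
$a=J/\bar\sigma$, inequality \eqref{basic} becomes
\begin{equation}\label{b2}
4\,\bs I_m(P)-\frac{(J-\bar\sigma E)^2}{\bar\sigma}\ge
\Big\langle\!\!\Big\langle\frac{\bs\rho_x^2}{\sigma(\bs\rho)}
-m(E^2-a^2)(\bs\rho-1)^2
+\frac{(\bs j-a\sigma(\bs\rho))^2}{\sigma(\bs\rho)}
\Big\rangle\!\!\Big\rangle\;.
\end{equation}
Condition \eqref{sub} reads $m(E^2-a^2)\le4\pi^2/\bar\sigma$. Under it,
Lemma~\ref{wirt} shows that the right hand side of \eqref{b2} is
nonnegative, and that it vanishes only if $\bs\rho=1$ and
$\bs j=a\bar\sigma=J$ almost surely. This path has the cost
\eqref{gauss}.

If \eqref{sub} fails we follow \cite{bd}. Put $v=a(1-2m)$ and
\begin{equation*}
\bs\rho=1+\epsilon\cos2\pi(x-x_0-vt)\;,\qquad
\bs j=J+v(\bs\rho-1)\;,
\end{equation*}
with $x_0$ uniform on $\bb T$. For small $\epsilon$ this defines a
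stationary $P$ with mean current $J$, for which \eqref{b2} is an
equality. Here $\bs j-a\sigma(\bs\rho)=am(\bs\rho-1)^2$. The right hand
side of \eqref{b2} is therefore
$\frac12[4\pi^2/\bar\sigma-m(E^2-a^2)]\,\epsilon^2+o(\epsilon^2)$, which
is negative for small $\epsilon$.
\end{proof}

\subsection{Half filling}
Now $m=1/2$ and $b=E/2>0$. The argument uses the height function $h$
whose exponential is the Cole-Hopf transform of the density, see
\cite{ga}. At half filling $h$ is periodic.

\begin{proof}[Proof of Theorem~\ref{half}]
Let $\Lambda$ be given by the formula in the statement. We show, for
each $\lambda$, that
\begin{equation}\label{leg}
\bs I_m(P)\ge\lambda\av{\bs j}-\Lambda(\lambda)
\end{equation}
for all $P$ of finite cost, with equality for some smooth time
independent path with $0<\rho<2$. Since $I^{(2)}_m\le U$, it follows
that both functions have Legendre transform $\Lambda$. As $I^{(2)}_m$ is
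convex and lower semicontinuous, it then equals $\mathrm{co}(U)$.

If $\lambda(\lambda+E)\ge0$, take $a=E+2\lambda$ in \eqref{basic}. Then
$a^2-E^2=4\lambda(\lambda+E)\ge0$ and $\av{\sigma(\bs\rho)}\le1/2$, which
gives \eqref{leg}. Equality holds for $(\bs\rho,\bs j)=(1,a/2)$.

Let now $\alpha=1+\lambda/b\in(-1,1)$. By Lemma~\ref{reg}, and since
$\av{\bs j_\epsilon}=(1-\epsilon)\av{\bs j}$, it is enough to prove
\eqref{leg} for $P$ carried by $\gamma$-regular paths. For such a path
define $h(t,\cdot)$ on $\bb T$ by
\begin{equation*}
h_x=b\,(1-\bs\rho)\;,\qquad\int\tanh h\,dx=\alpha\;.
\end{equation*}
The second condition fixes the additive constant. By the implicit
function theorem $h$ is smooth. It is also bounded, uniformly over the
paths. Put $f=\tanh h=\cos\theta$, with $0<\theta<\pi$.

By the continuity equation, $h_t-b\bs j$ does not depend on $x$. Hence
\begin{equation*}
\frac d{dt}\int(\log\cosh h-\alpha h)\,dx=b\int(f-\alpha)\,\bs j\,dx\;,
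\end{equation*}
and stationarity gives $\av{f\bs j}=\alpha\av{\bs j}$. With
$\bs v=\bs j+\bs\rho_x$ and $\sigma=\sigma(\bs\rho)$, we have the
pointwise identity
\begin{equation*}
\frac{(\bs v-2b\sigma)^2}{4\sigma}=\frac{(\bs v-2bf\sigma)^2}{4\sigma}
+b(f-1)\bs v+b^2(1-f^2)\,\sigma\;.
\end{equation*}
Moreover $2b^2\sigma=b^2-h_x^2$, $(1-f^2)h_x^2=\theta_x^2$, and
$b\int(f-1)\bs\rho_x\,dx=-\int fh_{xx}\,dx=\int(1-f^2)h_x^2\,dx$.
Averaging the pointwise identity we obtain
\begin{equation}\label{cal}
\bs I_m(P)=\lambda\av{\bs j}+\tfrac12\av{\theta_x^2+b^2\sin^2\theta}
+\av{(\bs v-2bf\sigma)^2/4\sigma}\;.
\end{equation}
Since $\int\cos\theta\,dx=\alpha$, this proves \eqref{leg}.

We turn to the case of equality. Replacing $\theta$ by
$\arccos(\cos\theta)$ preserves the constraint in \eqref{pend} and does
not increase the functional. By the direct method there is therefore a
minimizer $\theta$ with values in $[0,\pi]$. As $|\alpha|<1$,
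$\sin\theta$ does not vanish identically. So $\theta$ is smooth and
solves
\begin{equation*}
\theta_{xx}=(b^2\cos\theta+\kappa)\sin\theta
\end{equation*}
for some multiplier $\kappa$. If $\theta$ took the value $0$ or $\pi$,
its derivative would vanish there and $\theta$ would be constant, which
is impossible. Thus we may define a smooth $h$ by
$f=\tanh h=\cos\theta$. The equation for $\theta$ becomes
\begin{equation}\label{el}
-\kappa-h_{xx}=f\,(b^2-h_x^2)\;.
\end{equation}

The function $(1-f^2)(b^2-h_x^2)=b^2\sin^2\theta-\theta_x^2$ has
derivative $2\kappa f_x$, so it is an affine function of $f$. It is
positive at the maximum and at the minimum of $f$, where $\theta_x=0$.
It is therefore positive everywhere, that is, $|h_x|<b$. Consequently
$\rho=1-h_x/b$ has mass one and takes values in $(0,2)$. Consider the
time independent path with this density and with current $-\kappa/b$.
Its height function is $h$, and \eqref{el} says that
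$\bs v=2bf\sigma$. By \eqref{cal}, equality holds in \eqref{leg}.
\end{proof}

\appendix

\section{Dynamical bounds}

All the estimates below are uniform in the initial configuration. We
repeatedly use that $\sum_{(x,y)}c_{x,y}\le2dK$.

Let $\phi_t(x,y)$ be a bounded deterministic function on
$[0,\tau]\times\bb B_N$. The process
\begin{equation}\label{mart}
\exp\sum_{(x,y)\in\bb B_N}\Big\{\int_0^t\phi_s(x,y)\,d\ms N^{x,y}_s
-N^2\int_0^tc_{x,y}\,e^{F_N(s,x,y)/2}\,
\big(e^{\phi_s(x,y)}-1\big)\,ds\Big\}
\end{equation}
is a mean one $\bb P^F_\eta$-martingale \cite[Appendix~1]{kl}. For
$\phi=(F'_N-F_N)/2$ it is the density of $\bb P^{F'}_\eta$ with respect
to $\bb P^F_\eta$. If $W$ is an antisymmetric function on $\bb B_N$,
then
\begin{equation}\label{grad}
\sum_{(x,y)\in\bb B_N}c_{x,y}(\eta)\,W(x,y)=\sum_x\eta_x\,
\mathrm{div}\,W(x)\;,\qquad\mathrm{div}\,W(x)=\sum_yW(x,y)\;.
\end{equation}

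\begin{lemma}\label{comp}
There is $C=C(d,\tau,\|F\|_\infty)$ such that
$\bb E^F_\eta[Z]\le e^{CK}\,\bb E^0_\eta[Z^2]^{1/2}$ for every
nonnegative functional $Z$ of the path on $[0,\tau]$.
\end{lemma}

\begin{proof}
Let $\phi=F_N/2$. The square of $d\bb P^F_\eta/d\bb P^0_\eta$ is the
$\bb P^0_\eta$-martingale associated with $2\phi$, multiplied by
$\exp\{N^2\int_0^\tau\sum c_{x,y}(e^\phi-1)^2dt\}$. The last factor is
at most $e^{2CK}$. Apply the Cauchy-Schwarz inequality.
\end{proof}

By this lemma, the next two need only be proved for $F=0$. The first one
sharpens \cite[Lemmata~4.4 and 4.5]{bgl}.

\begin{lemma}\label{tight}
Fix $\tau>0$ and a piecewise continuous field $F$.
\begin{itemize}
\item[(i)] For all $p>d/2$ and $\lambda>0$ there is $C<\infty$,
independent of $N$, $K$ and $\eta$, such that
$\bb E^F_\eta[\exp\{\lambda K\sup_{t\le\tau}\|\bs J_N(t)\|_{-p}\}]
\le e^{CK}$.
\item[(ii)] For every smooth vector field $H$ and every $r>0$,
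\begin{equation*}
\lim_{\delta\to0}\limsup_{n\to\infty}\max_\eta\frac1K\log\bb P^F_\eta
\Big[\sup_{\substack{s,t\le\tau\\|t-s|\le\delta}}
|\<\bs J_N(t)-\bs J_N(s),H\>|>r\Big]=-\infty\;.
\end{equation*}
\end{itemize}
\end{lemma}

\begin{proof}
Let $W$ be real and antisymmetric, with $N|W|\le w$ and
$N^2|\mathrm{div}\,W|\le w'$. Put
$J_t(W)=K^{-1}\sum\ms N^{x,y}_tW(x,y)$. Use \eqref{mart} with
$\phi=\pm\lambda W$, \eqref{grad} and Doob's inequality. For all
$\lambda>0$ we get
\begin{equation}\label{doob}
\bb P^0_\eta\Big[\sup_{t\le\tau}|J_t(W)|>r\Big]\le
2\exp\big\{-K\big[\lambda r-\tau(\lambda w'+d\lambda^2w^2
e^{\lambda w/N})\big]\big\}\;.
\end{equation}
For (ii), take $W=H_N$, for which $w$ and $w'$ are bounded in $N$. Apply
\eqref{doob} and the Markov property on the intervals
$[i\delta,(i+2)\delta]$. Then let $n\to\infty$, $\delta\to0$ and
$\lambda\to\infty$, in this order.

For (i), we remove the gradient part of each Fourier mode. The
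discretization of $\psi_qe_k$ takes on the bond $(x,x+\mf e_l)$ the
value $N^{-1}a_l\psi_q(x)$, where $a\in\bb C^d$ and $|a|\le1$. Call $a$
its amplitude. The discrete gradient of $\psi_q$ has amplitude $\xi$,
with $\xi_l=N(e^{2\pi iq_l/N}-1)$. Either $\xi=0$ or $|\xi|\ge4$. A
field of amplitude $a'$ has divergence
$-N^{-2}\psi_q\sum_la'_l\bar\xi_l$.

Decompose $a=z\xi+a'$ with $a'$ orthogonal to $\xi$, taking $z=0$ if
$\xi=0$. Then $|z|\le1/4$ and $|a'|\le1$. If $W'$ is the field of
amplitude $a'$, \eqref{ce} gives
\begin{equation*}
\<\bs J_N(t),\psi_qe_k\>=z\,\<\bs\pi_N(t)-\bs\pi_N(0),\psi_q\>+J_t(W')\;.
\end{equation*}
The first term has modulus at most $1/2$. The real and imaginary parts
of $W'$ satisfy \eqref{doob} with $w=1$ and $w'=0$. Put
$X_{k,q}=\sup_{t\le\tau}|\<\bs J_N(t),\psi_qe_k\>|$. Integrating the
tail bound, we find for every $\lambda>0$ that
$\bb E^0_\eta[e^{\lambda KX_{k,q}}]\le e^{C_\lambda K}$, with
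$C_\lambda$ independent of $k$, $q$, $N$, $K$ and $\eta$.

Since $p>d/2$, we have
$\sup_t\|\bs J_N(t)\|_{-p}^2\le C_p^2\sum_{k,q}\mu_{k,q}X_{k,q}^2$ for a
probability vector $\mu$ and a constant $C_p\ge1$. For $\beta\ge1$ the
map $x\mapsto e^{\beta\sqrt{1+x}}$ is convex on $\bb R_+$. Taking
$\lambda\ge1$ and $\beta=\lambda C_pK$, Jensen's inequality gives
\begin{equation*}
\exp\Big\{\lambda K\sup_{t\le\tau}\|\bs J_N(t)\|_{-p}\Big\}\le
\sum_{k,q}\mu_{k,q}\,e^{\beta(1+X_{k,q})}\;,
\end{equation*}
and (i) follows.
\end{proof}

Recall $X^k_N$ and $Y_\epsilon$ from Section~\ref{s:up}.

\begin{lemma}\label{repl}
For piecewise continuous $F$ and $g$, $1\le k\le d$ and $\delta>0$,
\begin{equation*}
\lim_{\epsilon\to0}\limsup_{n\to\infty}\max_\eta\frac1K\log\bb P^F_\eta
\big[\,|X^k_N(g)-Y_\epsilon(g,\bs\pi_N)|>\delta\,\big]=-\infty\;.
\end{equation*}
\end{lemma}

\begin{proof}
Assume first that $m>0$. Let $\nu$ be the Bernoulli measure of density
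$1/2$, and let $\eta^\epsilon_x$ be the average of $\eta$ over the sites
of $x+[-\epsilon,\epsilon]^d$. For continuous $g$, set
\begin{equation*}
R_{N,\epsilon}=\int_0^\tau\frac1{N^d}\sum_xg(t,x)
\Big\{\tfrac12(\bs\eta_x-\bs\eta_{x+\mf e_k})^2
-\bs\eta_x^\epsilon(1-\bs\eta_x^\epsilon)\Big\}\,dt\;.
\end{equation*}
The superexponential estimate of Kipnis, Olla and Varadhan \cite{kov},
see \cite[Theorem~10.3.1]{kl}, states that for every $\delta>0$
\begin{equation*}
\lim_{\epsilon\to0}\limsup_{N\to\infty}N^{-d}\log
\bb P^0_\nu\big[\,|R_{N,\epsilon}|>\delta\,\big]=-\infty\;.
\end{equation*}
As $\nu$ is stationary, this extends to piecewise continuous $g$. For
fixed $\epsilon$ we have
$R_{N,\epsilon}=m\,[X^k_N(g)-Y_\epsilon(g,\bs\pi_N)]+o(1)$, uniformly
over the trajectories. Since $\bb P^0_\eta\le2^{N^d}\bb P^0_\nu$ and
$K/N^d\to m>0$, the claim follows.

Let now $m=0$, and put $V(\eta)=\sum_x\eta_x\eta_{x+\mf e_k}\le K$.
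Expanding the square in $X^k_N$ gives
\begin{equation*}
|X^k_N(g)-Y_\epsilon(g,\bs\pi_N)|\le\frac{\|g\|_\infty}K\int_0^\tau
V(\bs\eta(t))\,dt+r_{N,\epsilon}\;,
\end{equation*}
where $r_{N,\epsilon}$ is deterministic and vanishes as $N\to\infty$ and
$\epsilon\to0$. It is therefore enough to prove that, for
$0<\delta<\tau$,
\begin{equation}\label{dil}
\lim_{n\to\infty}\max_\eta\frac1K\log\bb P^0_\eta
\Big[\int_\delta^\tau V(\bs\eta(t))\,dt>\delta K\Big]=-\infty\;.
\end{equation}

We use Liggett's inequality for the symmetric exclusion process
\cite[Ch.~VIII, Theorem~1.1 and Proposition~1.7]{lig}. It states that,
for every set $A$ of sites,
\begin{equation*}
\bb E^0_\eta\Big[\prod_{x\in A}\bs\eta_x(t)\Big]\le
\prod_{x\in A}\sum_yp_t(x,y)\,\eta_y\;,
\end{equation*}
where $p_t$ is the transition probability of a single particle. By
Fourier series,
$p_t(x,y)\le N^{-d}(\sum_{q\in\bb Z}e^{-16tq^2})^d$. For $t\ge\delta$,
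each factor on the right is thus at most $\alpha=C_\delta K/N^d$.

Split the bonds $\{x,x+\mf e_k\}$ into three families of pairwise
disjoint bonds, and let $V_1,V_2,V_3$ be the corresponding parts of $V$.
For $\beta>0$, the function $e^{\beta V_i}$ is the product over the
$i$-th family of the factors $1+(e^\beta-1)\eta_x\eta_y$. Expanding this
product, we get for $t\ge\delta$
\begin{equation*}
\bb E^0_\eta\big[e^{\beta V_i(\bs\eta(t))}\big]\le
(1+e^\beta\alpha^2)^{N^d}\le
\exp\{e^\beta C_\delta^2K^2/N^d\}=e^{o(K)}\;.
\end{equation*}
By Jensen's inequality in $i$ and in $t$, it follows that
$\max_\eta\bb E^0_\eta[\exp\{\beta\int_\delta^\tau V\,dt\}]=e^{o(K)}$
for every $\beta>0$. This implies \eqref{dil}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bdgjl05} L. Bertini, A. De Sole, D. Gabrielli, G. Jona-Lasinio,
C. Landim, Current fluctuations in stochastic lattice gases.
Phys. Rev. Lett. 94 (2005), 030601.

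\bibitem{bdgjl06} L. Bertini, A. De Sole, D. Gabrielli, G. Jona-Lasinio,
C. Landim, Non equilibrium current fluctuations in stochastic lattice
gases. J. Stat. Phys. 123 (2006), 237--276.

\bibitem{bdgjl07} L. Bertini, A. De Sole, D. Gabrielli, G. Jona-Lasinio,
C. Landim, Large deviations of the empirical current in interacting
particle systems. Theory Probab. Appl. 51 (2007), 2--27.

\bibitem{mft} L. Bertini, A. De Sole, D. Gabrielli, G. Jona-Lasinio,
C. Landim, Macroscopic fluctuation theory. Rev. Mod. Phys. 87 (2015),
593--636.

\bibitem{bgl} L. Bertini, D. Gabrielli, C. Landim, Concurrent
Donsker-Varadhan and hydrodynamical large deviations. Ann. Probab. 51
(2023), 1298--1341. Statements are numbered as in arXiv:2111.05892.

\bibitem{bgl2} L. Bertini, D. Gabrielli, C. Landim, Large deviations for
diffusions: Donsker-Varadhan meet Freidlin-Wentzell. arXiv:2211.02593.

\bibitem{bd0} T. Bodineau, B. Derrida, Current fluctuations in
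nonequilibrium diffusive systems: an additivity principle.
Phys. Rev. Lett. 92 (2004), 180601.

\bibitem{bd} T. Bodineau, B. Derrida, Distribution of current in
nonequilibrium diffusive systems and phase transitions. Phys. Rev. E 72
(2005), 066110.

\bibitem{bc} A. Budhiraja, S. Cerrai, Large deviations for long-time
occupation measures of stochastic evolution equations with small,
asymptotically rough noise. arXiv:2607.17255.

\bibitem{bz} A. Budhiraja, P. Zoubouloglou, Large deviations for small
noise diffusions over long time. arXiv:2207.07282.

\bibitem{dag} B. Dagallier, Fluctuations and correlations in weakly
asymmetric simple exclusion on a ring subject to an atypical current.
arXiv:2310.16793.

\bibitem{dg} D. A. Dawson, J. G\"artner, Large deviations from the
McKean-Vlasov limit for weakly interacting diffusions. Stochastics 20
(1987), 247--308.

\bibitem{dz} A. Dembo, O. Zeitouni, Large deviations techniques and
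applications. Second edition, Springer, 1998.

\bibitem{de} P. Dupuis, R. S. Ellis, A weak convergence approach to the
theory of large deviations. Wiley, 1997.

\bibitem{ga} J. G\"artner, Convergence towards Burgers' equation and
propagation of chaos for weakly asymmetric exclusion processes.
Stochastic Process. Appl. 27 (1988), 233--260.

\bibitem{kl} C. Kipnis, C. Landim, Scaling limits of interacting
particle systems. Springer, 1999.

\bibitem{kov} C. Kipnis, S. Olla, S. R. S. Varadhan, Hydrodynamics and
large deviation for simple exclusion processes. Comm. Pure Appl. Math.
42 (1989), 115--137.

\bibitem{lig} T. M. Liggett, Interacting particle systems. Springer,
1985.

\bibitem{sz} A.-S. Sznitman, Topics in propagation of chaos. Lecture
Notes in Math. 1464, Springer, 1991, 165--251.

\bibitem{wh} W. Whitt, Some useful functions for functional limit
theorems. Math. Oper. Res. 5 (1980), 67--85.

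\end{thebibliography}

\end{document}
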